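\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newcommand{\din}{\delta_{in}}
\newcommand{\dout}{\delta_{out}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{The mixing time of the random walk on directed scale-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the random walk that follows the links of the directed preferential attachment graph of Krapivsky, Rodgers and Redner. This is the model of Bollob\'as, Borgs, Chayes and Riordan without dangling vertices. We prove that the walk has cutoff, even when both degree distributions have infinite variance. First, in a graph with $t$ edges the worst-case mixing time is $\frac{\ln t}{H}+(1+o(1))\frac{\ln t}{\ln\ln t}$, where $H$ is given by an explicit Markov chain on $(0,1]$. Then we show that from a uniformly chosen vertex the second term disappears and the distance to equilibrium has a Gaussian profile. Finally, from a vertex born at time $t^z$, $z<1$, the cutoff comes earlier by an explicit factor.
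\end{abstract}

\section{Introduction}

A person who browses the Web by clicking on random links performs a random walk on a directed graph. The stationary distribution of this walk ranks the pages, and its mixing time says how many clicks are needed to forget the first page. A sequence of walks has \emph{cutoff} if the distance to equilibrium falls from almost $1$ to almost $0$ in a time negligible compared with the mixing time.

Cutoff on sparse random graphs was first established for undirected models. Lubetzky and Sly \cite{LS} proved it for random regular graphs. Berestycki, Lubetzky, Peres and Sly \cite{BLPS} proved it for the giant component of the Erd\H os--R\'enyi graph from a typical starting point; there, long paths make the worst starting point much slower.

Scale-free networks are usually modelled by preferential attachment \cite{BA}. For the undirected version, Mihail, Papadimitriou and Saberi \cite{MPS} obtained logarithmic mixing from a conductance bound. Cutoff has recently been proved by Sly and Yang \cite{SY}. In all these cases the walk is reversible and its stationary distribution is proportional to the degree.

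On a directed graph the stationary distribution is itself unknown. Bordenave, Caputo and Salez \cite{BCS1} overcame this difficulty for the directed configuration model with bounded degrees, all at least $2$. They then treated matrices with independent exchangeable rows \cite{BCS2}, assuming that the fraction of vertices of out-degree $1$ vanishes. Cai, Caputo, Perarnau and Quattropani \cite{CCPQ} allowed in-degrees with a bounded moment of order greater than $2$, keeping the out-degrees between $2$ and a constant. Bianchi and Passuello \cite{BP} considered Chung--Lu digraphs of logarithmic average degree.

None of these results covers the growing directed models of the Web due to Krapivsky, Rodgers and Redner \cite{KRR} and to Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}. In these models the edges are dependent, the law of an edge depends on its age, both degrees may have infinite variance, and a positive fraction of the vertices have out-degree $1$. As far as we know, even the order of the mixing time has been open.

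\section{The model and formulation of results}

We use the following random graph $G(t)$.
\begin{itemize}
\item The parameters are $\alpha\in(0,1)$, $\beta=1-\alpha$, $\din>0$ and $\dout\ge0$.
\item $G(1)$ consists of vertex $1$ with a loop, called edge $1$.
\item Step $i\ge2$ adds edge $i$. Its target is a vertex of $G(i-1)$ chosen with probability proportional to its in-degree plus $\din$.
\item Independently, with probability $\alpha$ the source of edge $i$ is a new vertex, called vertex $i$. With probability $\beta$ it is a vertex of $G(i-1)$ chosen with probability proportional to its out-degree plus $\dout$.
\end{itemize}
This is the model of \cite{KRR} and the case $\gamma=0$ of \cite{BBCR}. For $\gamma>0$ the latter model has vertices without outgoing edges, at which the walk is undefined, and we do not treat that case. Put
$$a=\frac{\alpha\din}{1+\alpha\din},\qquad b=\frac{\beta}{1+\alpha\dout}.$$
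The in- and out-degrees follow power laws with exponents $1+\frac1{1-a}$ and $1+\frac1b$ \cite{BBCR}. Every pair of exponents greater than $2$ occurs.

Let $P$ be the transition matrix of the walk on $G(t)$ that leaves each vertex along a uniformly chosen outgoing edge. The first edge of any vertex $u>1$ leads to an older vertex, and vertex $1$ has a loop. Hence there is a unique stationary distribution $\pi$. With $\|\cdot\|=\frac12\|\cdot\|_1$, let
$$\Delta_u(k)=\|P^k(u,\cdot)-\pi\|,\qquad T(\eps)=\min\{k:\max_u\Delta_u(k)\le\eps\}.$$
Non-integer times are rounded down.

Our constants come from a Markov chain $(s_j,D_j)$, which we call the \emph{limiting chain}. Given $s_{j-1}\in(0,1]$, take $U$ uniform on $(0,1)$ and put $x_j=s_{j-1}U^{1/a}$. Take an independent gamma variable $\Gamma$ of shape $1+\dout$ and scale $1$. Form a set from $x_j$ and the points of a Poisson process on $(x_j,1]$ whose mean on $(y,y']$ is $\Gamma\,(y'^b-y^b)/x_j^b$. Let $D_j$ be the size of this set and $s_j$ a uniformly chosen element of it. Here $x_j$ stands for the relative birth time of a visited vertex, $D_j$ for its out-degree, and $s_j$ for the relative birth time of the next edge. For the stationary chain define
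$$H=\E\ln D_1,\qquad\sigma^2=\lim_{k\to\infty}\frac1k\operatorname{Var}\sum_{j=1}^k\ln D_j .$$
Lemma \ref{limit} shows that both are well defined, finite and positive.

\begin{theorem}\label{worst}
For every fixed $\eps\in(0,1)$,
$$\left(T(\eps)-\frac{\ln t}H\right)\frac{\ln\ln t}{\ln t}\to1\quad\text{in probability}.$$
In particular, the walk has cutoff.
\end{theorem}

The second-order term is caused by rare chains of vertices of out-degree $1$. A typical starting point does not see them. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{typical}
Let $u$ be a uniformly chosen vertex. For every fixed $\lambda\in\mathbb R$,
$$\Delta_u\left(\frac{\ln t}H+\lambda\sigma H^{-3/2}\sqrt{\ln t}\right)\to\Phi(-\lambda)\quad\text{in probability}.$$
\end{theorem}

Thus, unlike in \cite{BCS1}, the Gaussian profile is not uniform in the starting point. For old vertices even the leading term changes.

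\begin{theorem}\label{hub}
Fix $z\in[0,1)$ and let $u$ be the last vertex born by time $t^z$. Then $\Delta_u\left(\lambda\frac{\ln t}H\right)$ tends in probability to $1$ if $0<\lambda<1-b(1-z)$, and to $0$ if $\lambda>1-b(1-z)$.
\end{theorem}

We use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}, applied to sources and targets separately. From \cite{BCS1,BCS2} we take the weights of paths, the tree of heavy paths with its martingale control, and the idea of a proxy for $\pi$. Their exploration of in-neighbourhoods, which can be huge here, is replaced by the resampling argument of Lemma \ref{smooth}. Vertices of out-degree $1$ are handled in Section 5.

Below, \textbf{whp} means with probability tending to $1$, and $t$ is large. Positive constants $c,C$ depend only on the parameters and may change from line to line. The total mass of a measure $m$ is $|m|$. We put
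$$\ell=\frac{\ln t}{\ln\ln t},\qquad L=\exp\big((\ln t)^{1/5}\big),\qquad h=\lceil(\ln t)^{1/3}\rceil .$$
A bound $L^{-c}$ absorbs any fixed power of $\ln t$.

\section{The averaged walk}

\subsection{The limiting chain}

\begin{lemma}\label{limit}
The laws of $(s_k,D_k)$ for any two values of $s_0$ are within $C\exp(-ck)$ in total variation. We have $0<H,\sigma<\infty$, and $(\sum_{j=1}^k\ln D_j-kH)/(\sigma\sqrt k)$ converges to the standard normal law whenever $\ln(1/s_0)=o(\sqrt k)$.
\end{lemma}

\begin{proof}
Given $x_1=x$ and $\Gamma$, the variable $D_1-1$ is Poisson with mean $\Lambda=\Gamma(x^{-b}-1)$. So the mean of $1/D_1$ is at most $\min(1,1/\Lambda)\le\Lambda^{-1/2}$. For $x\le y\le\frac12$ this gives
$$\Pr(s_1\le y\mid x_1=x)\le\E(1/D_1\mid x_1=x)+y^b\le Cy^{b/2}.$$
Since $s_1\ge x_1$, we obtain
\begin{equation}\label{tail}
\Pr(s_1\le y)\le Cy^{b/2}\quad\text{for all }s_0,y .
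\end{equation}
Choose $y$ for which this bound is at most $\frac12$. The transition law from any $s\ge y$ dominates $y^a$ times the transition law from $y$. So Doeblin's condition holds in two steps, which proves the first claim.

We have $\E(D_j\mid x_j)\le C/x_j$. By Jensen's inequality and \eqref{tail}, $\E\ln^2D_1\le C(1+\ln^2s_0)$ and $\E\ln^2D_j\le C$ for $j\ge2$. A stationary uniformly ergodic chain satisfies the central limit theorem for every square-integrable function, with the limiting variance defined as above \cite{Jones}. Given all $x_j$ and $s_j$, the $D_j$ are independent and non-degenerate. Hence $H>0$ and $\sigma^2\ge\E\operatorname{Var}(\ln D_1\mid x_1,s_1)>0$.

Finally, couple the chain from $s_0$ with a stationary one so that they differ at time $j$ with probability at most $C\exp(-cj)$. By Cauchy--Schwarz, the mean absolute difference of the two sums is $O(1+\ln(1/s_0))$.
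\end{proof}

\subsection{Independent targets}

Run the graph process forever. Let $V$ be its vertex set and $n_u=|V\cap[1,u]|$. Put $\psi_1=\chi_1=1$. Given $V$, take independent variables
$$\psi_u\sim\mathrm{Beta}\big(\din,\,u+\din(n_u-1)\big),\qquad
\chi_u\sim\mathrm{Beta}\big(1+\dout,\,u-1+\dout(n_u-1)\big)$$
for $u\in V$, $u>1$. For $e\ge2$ define probability distributions on the vertices $u<e$ by
$$q_e(u)=\psi_u\prod_{v\in V,\,u<v<e}(1-\psi_v),\qquad r_e(u)=\chi_u\prod_{v\in V,\,u<v<e}(1-\chi_v).$$
Put $q_1=q_2$ and $q=q_{t+1}$. For $2\le e\le t+1$, the law $q_e$ is $q$ conditioned on $u<e$.

Given these variables, we can generate the graph by drawing all endpoints independently: the target of edge $e$ from $q_e$, and the source of each edge $e\notin V$ from $r_e$. To see this, choose each target by scanning the vertices from the youngest to the oldest. Stop at $u$ with probability equal to its share of the weight of the vertices $v\le u$. These weights change only during scans that reach $u$. So the decisions at different vertices form independent two-colour P\'olya urns, and the urn at $u$ is a Bernoulli sequence with parameter $\psi_u$. The same argument applies to sources.

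Almost surely, with random constants $\xi,\xi'>0$ and random implied constants,
\begin{equation}\label{as}
\begin{gathered}
n_u=\alpha u+O(u^{0.6}),\qquad\psi_u+\chi_u=O(\ln(2u)/u),\\
\prod_{u\in V,\,1<u\le i}(1-\psi_u)=\xi i^{-a}(1+O(i^{-1/3})),\qquad
\prod_{u\in V,\,1<u\le i}(1-\chi_u)=\xi'i^{b-1}(1+O(i^{-1/3})).
\end{gathered}
\end{equation}
The first line follows from exponential tail bounds and the Borel--Cantelli lemma. For the second, note that given $V$ the variables $-\ln(1-\psi_u)$ are independent, with means $\frac a{\alpha u}+O(u^{-1.4})$ and variances $O(u^{-2})$. Their means sum to $a\ln i+\mathrm{const}+O(i^{-0.4})$. The centred variables multiplied by $u^{1/3}$ form an almost surely convergent series, and summation by parts gives the error term. For $\chi_u$, replace $a$ by $1-b$.

The \emph{environment} consists of $V,\psi,\chi$ and the sources of all edges. It determines the out-degrees $d(u)$ in $G(t)$. For an edge $e$, let $d(e)$ be the out-degree of its source. Call $e$ \emph{branching} if $d(e)\ge2$. Call it \emph{young} if $e\ge t/L$, and \emph{old} otherwise.

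Let $B(u,\cdot)$ be the uniform law on the edges leaving $u$, and define
$$W(e,\cdot)=B(\text{target of }e,\cdot),\qquad K(e,\cdot)=\sum_uq_e(u)B(u,\cdot).$$
The edges $e_0,e_1,\dots$ used by the walk form a Markov chain with matrix $W$. The rows of $B$ have disjoint supports, so $\Delta_u(k)=\|B(u,\cdot)W^k-\pi B\|$. The chain with matrix $K$ is the \emph{averaged walk}. We also allow it to start from $t+1$, which counts as young.

\begin{lemma}\label{env}
There is $\kappa>0$ such that \textbf{whp}:
\begin{enumerate}
\item[(a)] $q_e(u)\le u^{a-1}e^{-a}\ln^2t$ for $u\le e\le t+1$; in particular, $q_e(u)\le\min(u^{-1},e^{-a})\ln^2t$;
\item[(b)] $d(u)\ge t^\kappa$ for all vertices $u\le t^\kappa$, and $d(u)\le t^{1-\kappa}$ for all vertices;
\item[(c)] $K(e,[1,yt])\le y^\kappa\ln^6t$ for all $e\le t+1$ and $0<y\le1$;
\item[(d)] $Z:=\sum_{u:\,d(u)=1}\psi_u\le\ln\ln t$.
\end{enumerate}
\end{lemma}

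\begin{proof}
Part (a) follows from \eqref{as}. Likewise $\sum_{e\le t}r_e(u)\le t^b\ln^2t$ for all $u$ \textbf{whp}. By Chernoff's inequality, the upper bound in (b) holds for $\kappa\le(1-b)/2$.

Let $d_i(u)$ be the out-degree in $G(i)$, taken to be $0$ if $u$ is not yet born. Put $\kappa_0=\frac\beta{2(1+\dout)}$. If $d_i(u)=d\ge1$, the next step increases it with probability at least $\frac{\beta d}{(1+\dout)i}$. Therefore $\E(1/d_{i+1}(u)\mid G(i))\le(1-\kappa_0/i)/d$. For $u\in G(j)$, iteration gives
\begin{equation}\label{ratio}
\E\big(d_j(u)/d(u)\mid G(j)\big)\le(j/t)^{\kappa_0}.
\end{equation}
With $j=u$, this bounds the probability that the lower bound in (b) fails by $t^{2\kappa-(1-\kappa)\kappa_0}$, which tends to $0$ for $\kappa\le\kappa_0/4$. Given $V$, the variables $\psi_u$ are independent of the sources. So $\E Z\le C\sum_{u\le t}u^{-1}(u/t)^{\kappa_0}=O(1)$, which proves (d).

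For (c), take $e$ and $1/y$ to be powers of $2$ not exceeding $2t$. By \eqref{ratio}, the sum
$$e^{-a}\sum_{u<2e}u^{a-1}B(u,[1,yt])$$
over vertices of $G(t)$ has mean at most $Cy^{\kappa_0}$. By Markov's inequality, \textbf{whp} all $O(\ln^2t)$ of these sums are at most $y^{\kappa_0}\ln^3t$. For general $e$ and $y$, round $e$ down and $y$ up, and apply (a).
\end{proof}

\subsection{Comparison with the limiting chain}

\begin{lemma}\label{compare}
\textbf{Whp} the environment has the following properties.
\begin{enumerate}
\item[(a)] $q_e\le Lq$ for every young $e$.
\item[(b)] For every young $e$, the sequence $(d(e_j))_{1\le j\le\ln^2t}$ of the averaged walk from $e$ is within $L^{-c}$ in total variation of the sequence $(D_j)_{1\le j\le\ln^2t}$ with $s_0=e/t$.
\item[(c)] $\|K^h(e,\cdot)-K^h(e',\cdot)\|\le L^{-c}$ for all $e,e'$.
\item[(d)] $q\{u\in tJ:d(u)=1\}\ge c|J|$ for every interval $J\subset(\frac12,1]$ of length at least $1/\ln t$.
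\end{enumerate}
\end{lemma}

\begin{proof}
Split $(0,1]$ into $N=\lceil L^{3/a}\rceil$ equal half-open cells. Let $M_t$ be the law of $(u/t,f/t,d(u))$, where $u\sim q$ and $f\sim B(u,\cdot)$. Let $M$ be the law of $(x_1,s_1,D_1)$ when $s_0=1$. We claim that \textbf{whp}, after the first two coordinates are replaced by their cells,
\begin{equation}\label{round}
\|M_t-M\|=O(L^{-3}).
\end{equation}
Under $M$, the variable $x_1$ has density $ax^{a-1}$, so each of its cells has mass at most $N^{-a}\le L^{-3}$. Also $M(x_1>1/N,\,D_1>N^2)\le C/N$. It therefore suffices to compare the masses of the at most $N^4$ sets $I\times I'\times\{d\}$ with $I$ not the first cell and $d\le N^2$. Fix one of them and put
$$g(x,\gamma)=\Pr(s_1\in I',\,D_1=d\mid x_1=x,\,\Gamma=\gamma).$$
Its mass under $M_t$ is
$$\sum_{u\in V\cap tI}q(u)\,[d(u)=d]\,B(u,tI').$$
We make four replacements. Each changes this sum by $O(t^{-c})$, except with probability $O(t^{-c})$ and outside one event of probability $o(1)$ that controls the constants in \eqref{as}. This is enough because $N=t^{o(1)}$.

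First condition on $V,\psi,\chi$. Changing one source changes the sum by at most $t^{-1+o(1)}$. By the bounded differences inequality, we may replace the sum by its conditional mean.

Second, \eqref{as} gives, for $t/N<u<e$,
$$q(u)=\psi_u(u/t)^a(1+O(t^{-0.3})),\qquad r_e(u)=\chi_u(u/e)^{1-b}(1+O(t^{-0.3})).$$
Put $x=u/t$ and $\Gamma_u=\beta u\chi_u/b$. The later edges of $u$ arise from independent trials with probabilities at most $t^{-1+o(1)}$. For $x\le y<y'$, their mean number in $(yt,y't]$ is $\Gamma_u(y'^b-y^b)/x^b+O(t^{-c})$. Poisson approximation in each cell turns the conditional mean into
$$\sum_{u\in V\cap tI}\psi_u(u/t)^ag(u/t,\Gamma_u).$$

Third, given $V$ these terms are independent and have total variance $O(N/t)$. Since $\beta/b=1+\alpha\dout$, comparison of densities shows that the law of $\Gamma_u$ is within $t^{-c}$ of that of $\Gamma$. By Chebyshev's inequality, the sum may be replaced by
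$$\sum_{u\in V\cap tI}\frac a{\alpha u}(u/t)^a\,\E g(u/t,\Gamma).$$

Fourth, the events $u\in V$ are independent and have probability $\alpha$. The function $\E g(x,\Gamma)$ has Lipschitz constant $N^{O(1)}$ on $I$. So the last sum may be replaced by $\int_Iax^{a-1}\E g(x,\Gamma)\,dx$, which is the mass under $M$. This proves \eqref{round}.

Part (a) follows, since $q\{u<e\}\ge L^{-a}-O(L^{-3})\ge1/L$ for young $e$. Part (d) follows from $\Pr(D_1=1\mid x_1=x)=x^{b(1+\dout)}$.

One step of the averaged walk from $e$ is $M_t$ conditioned on its first coordinate being less than $e/t$. One step of the limiting chain from $s$ is $M$ conditioned on $x_1<s$. Suppose that $e$ is young and that $e/t$ and $s$ share a cell. Both conditioning events have mass at least $1/L$, and both differ from the union of the preceding cells by mass $O(L^{-3})$. Hence the two steps can be coupled to give the same cell and degree, except with probability $O(L^{-2})$. By Lemma \ref{env}(c), the next edge is young except with probability $L^{-c}$. Iterating proves (b).

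For (c), one step makes both edges young except with probability $L^{-c}$. By the coupling above and Lemma \ref{limit}, after $h-2$ further steps they can be coupled to be young and in the same cell, except with probability $L^{-c}$. For two such edges $f,f'$ we have $\|q_f-q_{f'}\|=O(L^{-2})$, so the last step couples them exactly.
\end{proof}

From now on we fix an environment satisfying Lemmas \ref{env} and \ref{compare}, so only the targets are random. Put $A=10/\min(a,\kappa)$ and call a vertex \emph{regular} if $u\ge t/L^A$. By Lemma \ref{env}, for all $e,f$ and all regular $u$,
\begin{equation}\label{basic}
K(e,\text{old edges})\le L^{-c},\qquad K(e,f)\le t^{-\kappa}\ln^2t,\qquad q_e(u)\le L^{A+1}/t .
\end{equation}
For the middle bound, use (b) if the source of $f$ is at most $t^\kappa$, and (a) otherwise. Applying Lemma \ref{env}(c) with $y=L^{-A/2}$ and then (a), we find that the averaged walk from a young edge satisfies
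\begin{equation}\label{regular}
\Pr(\text{some }e_j,\ 1\le j\le\ln^2t,\text{ has a source that is not regular})\le L^{-4}.
\end{equation}

The sources of consecutive non-branching edges strictly decrease, and $q_e(u)\le\psi_u$. So, from any state, the next $r$ edges are all non-branching with probability at most $Z^r/r!$. Summing over the positions of the branching edges, exactly $i$ of the next $r$ edges are branching with probability at most $((i+1)Z)^{r-i}/(r-i)!$. Thus, for $p<r$ and any starting edge, the averaged walk satisfies
\begin{equation}\label{run}
\Pr(\text{at most $p$ of }e_1,\dots,e_r\text{ are branching})\le(p+1)\left(\frac{3(p+1)\ln\ln t}{r-p}\right)^{r-p}.
\end{equation}

A \emph{path} is a sequence of consecutive edges $e_0,\dots,e_k$, possibly with repetitions. Its \emph{weight} is $\prod_{j=0}^k1/d(e_j)$, the probability that the walk from its first source follows it. An \emph{exploration} reveals targets one at a time, choosing each edge on the basis of what has already been seen. Unrevealed edges are \emph{fresh}. Given the outcome, their targets are still independent with laws $q_e$. In particular,
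\begin{equation}\label{average}
\E\prod_{j=1}^kW(e_{j-1},e_j)=\prod_{j=1}^kK(e_{j-1},e_j)\quad\text{if }e_0,\dots,e_{k-1}\text{ are distinct and fresh}.
\end{equation}

\section{Mixing from a spread-out distribution}

Our proxy for $\pi B$ is $\rho=K(t,\cdot)W^{2h}$. Put $\theta=L^{A+3}/t$, and call a set of edges \emph{small} if it has at most $t/L^{A+6}$ elements.

\begin{lemma}\label{smooth}
There is an event $\mathcal E$ of probability $1-o(1)$ with the following properties. On $\mathcal E$, every small set $F$ has $\rho(F)\le2/L$. Moreover, let $m$ be a measure determined by an exploration and supported on young fresh edges, with $|m|\le1$ and all atoms at most $\theta$. Then with probability at least $1-t^{-3}$, either $\mathcal E$ fails or
$$\big\|mW^k-|m|\rho\big\|\le L^{-c}\quad\text{for all }2h<k\le\ln^2t .$$
\end{lemma}

\begin{proof}
\emph{Step 1: two walks.} Let $\mu=K(t+1,\cdot)$ and $p=\lfloor(\ln t)^{1/4}\rfloor$. Call a path \emph{plain} if its sources are distinct and regular. Let $\mu_j(g)$ be the probability that the $W$-chain from $\mu$ follows a plain path ending in $e_j=g$. Let $S(f,g)$ be the probability that the $W$-chain from $f$ follows a plain path ending in $e_h=g$, with more than $p$ branching edges among $e_1,\dots,e_h$. By \eqref{basic}--\eqref{average}, for $j\le2h$,
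$$\E(1-|\mu_j|)\le2L^{-4},\qquad\E(1-|\mu S|)\le2L^{-4}.$$
We also have
$$\E\sum_g\mu_j(g)^2\le\frac{(2h+1)^2L^{A+1}}t,\qquad
\E\sum_{f,g}\mu(f)S(f,g)^2\le2^{-p}+\frac{(h+1)^2L^{A+1}}t .$$
For the first bound, run two independent chains from $\mu$ in the same graph, one after the other, revealing targets as needed. If both paths are plain and end at the same edge, the second must arrive at a source of the first. Until then it uses fresh edges. By \eqref{basic}, each step produces such an arrival with probability at most $(j+1)L^{A+1}/t$.

For the second bound, start both chains at the same edge $f\sim\mu$. Identical paths contribute at most $2^{-p}$. Otherwise the second path leaves the first along a fresh edge and must meet it again, so the same estimate applies.

By Markov's inequality, the following event $\mathcal E_0$ has probability $1-o(1)$: for all $j\le2h$,
$$1-|\mu_j|\le L^{-2},\quad\sum_g\mu_j(g)^2\le\frac{L^{A+2}}t,\quad1-|\mu S|\le L^{-2},\quad\sum_{f,g}\mu(f)S(f,g)^2\le2^{-p/2}.$$
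On $\mathcal E_0$, Cauchy--Schwarz gives
\begin{equation}\label{small}
\mu W^j(F)\le2L^{-2}\quad\text{for all small $F$ and all }j\le2h .
\end{equation}
By Lemma \ref{compare}(a), $K(e,\cdot)\le L\mu$ for young $e$. In particular, $\rho(F)\le2/L$.

\emph{Step 2: averaging one step.} Partition the support of $m$ into at most $2L^{A+6}$ small sets $F$. Let $m_F$ be the restriction of $m$ to $F$, and let $S_F$ be the part of $S$ contributed by paths avoiding $F$. Condition on the exploration and on all targets outside $F$. This fixes $S_F$, while the rows $W(e,\cdot)$, $e\in F$, remain independent with means $K(e,\cdot)$.

Suppose that $\sum_{f,g}\mu(f)S_F(f,g)^2\le2^{-p/2}$. This condition is determined by the conditioning and holds on $\mathcal E_0$. For $X_F=\|m_F(W-K)S_F\|_1$, Cauchy--Schwarz, independence and Jensen's inequality give
$$(\E X_F)^2\le t\sum_{e\in F}m(e)^2\sum_{f,g}K(e,f)S_F(f,g)^2\le t\theta L\,2^{-p/2}.$$
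Since $\ln L=o(p)$, we get $\E X_F\le2^{-p/5}$. Changing the target of $e$ changes $X_F$ by at most $2m(e)$, and $\sum m(e)^2\le\theta$. By the bounded differences inequality, $X_F\le2\cdot2^{-p/5}$ except with probability $\exp(-\sqrt t)$.

Thus on $\mathcal E_0$, except with probability $t^{-4}$, the measures $\sum_Fm_FWS_F$ and $\sum_Fm_FKS_F$ are within $1/L$ of each other. They are dominated by $mW^{h+1}$ and $mKW^h$ respectively, both of mass $|m|$. By \eqref{small} and $m_FK\le L|m_F|\mu$, the second sum has mass at least $|m|-(2h+3)/L$. Therefore
\begin{equation}\label{onestep}
\|mW^{h+1}-mKW^h\|\le L^{-1/2}.
\end{equation}

\emph{Step 3: iteration.} For young $e$ and $1\le j\le\ln^2t$, restrict $K^j(e,\cdot)$ to young edges with regular sources. By \eqref{basic} and \eqref{regular}, this loses mass at most $L^{-c}$ and leaves atoms at most $\theta$. Apply Step 2 to all these measures, with nothing revealed. Let $\mathcal E$ be the event that $\mathcal E_0$ and all the resulting inequalities hold.

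Since $W$ contracts total variation, on $\mathcal E$ we obtain by iteration
$$\|K(e,\cdot)W^{h+i}-K^{i+1}(e,\cdot)W^h\|\le L^{-c}\qquad(i\le\ln^2t).$$
For $i\ge h$, all the measures $K^{i+1}(e,\cdot)$ are within $L^{-c}$ of each other by Lemma \ref{compare}(c). Hence $\|K(e,\cdot)W^k-\rho\|\le L^{-c}$ for all young $e$ and $2h\le k\le\ln^2t$. Together with \eqref{onestep}, this proves the lemma.
\end{proof}

We now allow much larger atoms. Call a measure $m$ determined by an exploration \emph{admissible} if
\begin{itemize}
\item it is supported on young fresh edges, $|m|\le1$, and its atoms are at most $\ln^{-7}t$;
\item its support and the revealed edges together have at most $t^{1-\kappa/2}$ distinct sources.
\end{itemize}
Let $\eta(k,w)$ be the maximum, over young starting edges, of the probability that the averaged walk has $\sum_{j=1}^k\ln d(e_j)<\ln(wt)$.

\begin{lemma}\label{grow}
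Let $m$ be admissible with atoms at most $w$, and let $1\le k\le\ln^{3/2}t$. With probability at least $1-t^{-2}$, either $\mathcal E$ fails or
$$\big\|mW^{k+2h+1}-|m|\rho\big\|\le\eta(k,w)|m|+2/\ln t .$$
\end{lemma}

\begin{proof}
Put a particle of mass $m(e)$ and depth $0$ on each edge $e$ of the support. A particle on a young edge is \emph{frozen} if its mass is at most $\theta$. It is \emph{active} if its mass exceeds $\theta$ and its depth is less than $k$. All other particles are \emph{lost}. Let $Q$ initially be the set of sources in the definition of admissibility.

While there is an active particle, choose one and reveal the target $v$ of its edge. If $v\in Q$, the particle becomes lost. Otherwise add $v$ to $Q$ and split the particle equally among the edges leaving $v$, increasing the depth by $1$. No edge ever receives two particles, so active and frozen edges are fresh.

The particles of any one depth have total mass at most $1$. Hence the masses $y$ of the chosen particles satisfy $\sum y\le k$ and $\sum y^2\le\ln^{-5}t$. At most $k/\theta$ particles are chosen. By \eqref{basic} and \eqref{regular}, $q_e(Q)\le1/L$ for every young $e$ throughout the procedure.

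Give a frozen particle the value $0$ and a lost particle its mass. Give an active particle of mass $y$ and depth $j$ on edge $e$ the value
$$y\,\Pr\Big(y\prod_{i=1}^{k-j}d(e_i)^{-1}>\theta\Big),$$
where the probability refers to the averaged walk from $e$. Initially the total value is at most $\eta(k,w)|m|$.

Processing a particle of mass $y$ changes the total value by at most $y$. By the Markov property, the mean change would be $0$ if there were no losses at $Q$ or on old edges. So it is at most $y(q_e(Q)+K(e,\text{old edges}))\le yL^{-c}$. Apply the Azuma--Hoeffding inequality with these predictable bounds on the increments. Except with probability $\exp(-c\ln^3t)$, the final lost mass is at most $\eta(k,w)|m|+kL^{-c}+1/\ln t$.

Let $m^{(j)}$ be the measure formed by the frozen particles of depth $j$. Then $mW^{k+2h+1}$ dominates $\sum_{j=0}^km^{(j)}W^{k+2h+1-j}$, and the difference of their masses is the lost mass. Apply Lemma \ref{smooth} to each $m^{(j)}$.
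\end{proof}

\section{The first steps of the walk}

Let $r(u)$ be the largest number of edges in a path from $u$ of weight at least $\ln^{-40}t$.

\begin{lemma}\label{slow}
For every fixed $\eps>0$, \textbf{whp} $\max_ur(u)\le(1+\eps)\ell$.
\end{lemma}

\begin{proof}
Call a path \emph{heavy} if its weight is at least $\ln^{-40}t$. Such a path has at most $p=\lceil60\ln\ln t\rceil$ branching edges, counted with multiplicity.

Take $r=\lceil(1+\eps/2)\ell\rceil$. The right-hand side of \eqref{run} is then $t^{-1-\eps/2+o(1)}$. By \eqref{average}, the expected number of heavy paths with $r+1$ distinct edges is at most $t\ln^{40}t$ times this quantity, so it tends to $0$.

Next consider closed heavy paths with distinct edges $e_0,\dots,e_j$, where $j\ge\sqrt{\ln t}$. For them the bound \eqref{run} is at most $\exp(-j)$. If $v$ is the source of $e_0$, the closing step contributes $K(e_j,e_0)\le\ln^2t/(v\,d(v))$. These last bounds sum over $e_0$ to at most $2\ln^3t$. So the expected number of such closed paths is at most $2\ln^{43}t\sum_{j\ge\sqrt{\ln t}}\exp(-j)=o(1)$.

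By erasing loops, any heavy path splits into a heavy path with distinct edges and some closed heavy paths with distinct edges. Each closed path contains a branching edge, because non-branching edges lead to strictly older vertices. There are therefore at most $p$ closed paths. \textbf{Whp} the total length is at most $r+p(\sqrt{\ln t}+1)\le(1+\eps)\ell$.
\end{proof}

\begin{lemma}\label{start}
For each vertex $u$ there are an exploration and admissible measures $m_0,m_1,\dots$ such that the following holds \textbf{whp}, uniformly in $u$. We have $m_i=0$ for $i>r(u)+1$, $\sum_i|m_i|=1-o(1)$, and
$$B(u,\cdot)W^k\ge\sum_{i\le r(u)+1}m_iW^{k-i}\quad\text{for }k>r(u).$$
\end{lemma}

\begin{proof}
Starting from $u$, reveal an edge whenever it is the last edge of a known path from $u$ of weight at least $\ln^{-20}t$. Stop when no such edge remains or when $\lfloor\ln^{21}t\rfloor$ edges have been revealed. There are at most $\ln^{20}t$ such paths of each length. By Lemma \ref{slow}, \textbf{whp} the second stopping rule is not needed for any $u$. Let $R$ be the revealed set. If a bound required below fails, we set all $m_i=0$.

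Call a revealed edge a \emph{collision} if its target had already been discovered. Every $e\in R$ has $d(e)\le\ln^{20}t$, so $e>t^\kappa$ by Lemma \ref{env}(b). By Lemma \ref{env}(a), each revelation is a collision with probability at most $t^{-a\kappa+o(1)}$. Hence, except with probability $t^{-2}$, there are at most $C_0=\lceil3/(a\kappa)\rceil$ collisions. The other edges of $R$ form a tree directed away from $u$.

Let $\tau$ be the first index with $e_\tau\notin R$. We show that the number of collisions traversed before $\tau$ has a geometric tail, with constants depending only on $C_0$. Call an edge \emph{unsafe} if it is a collision, or a tree edge from whose target the source of a collision can be reached within the tree. After any other edge, which we call \emph{safe}, the walk meets no further collision before $\tau$.

Regard each collision as leading to a separate leaf. Then the unsafe edges form a tree with at most $C_0$ leaves. So every vertex has at most $C_0$ unsafe outgoing edges, and at most $C_0$ vertices have more than one.

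From any discovered vertex, consider the route that always takes the first edge of the current vertex, stopped at its first safe edge. It visits distinct vertices, and it stops at vertex $1$ at the latest, since the edges of vertex $1$ are not in $R$. The walk can leave this route by an unsafe edge only at its last source or at one of the at most $C_0$ vertices just described. At each of these it avoids doing so with probability at least $1/(C_0+1)$. Thus with probability at least $(C_0+1)^{-C_0-1}$ it takes a safe edge after at most $C_0$ collisions. The Markov property now gives the geometric tail.

A path from $u$ whose edges, except possibly the last, lie in $R$ is determined by its last edge and its sequence of collisions. For a given last edge, at most $\ln t$ such paths use no more than $\ln\ln\ln t$ collisions. Keep only those walks for which $e_0,\dots,e_{\tau-1}$ uses at most this many collisions and has weight at least $\ln^{-40}t$. The discarded probability is at most $o(1)+|R|\ln^{-39}t=o(1)$. The remaining walks have $\tau\le r(u)$. Each of their paths $e_0,\dots,e_\tau$ has weight less than $\ln^{-20}t$. So the law $m'$ of $e_\tau$, restricted to these walks, has atoms at most $\ln^{-19}t$.

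It remains to deal with old exit edges. Reveal the targets of all old edges in the support of $m'$, and let the corresponding walks make one more step. They produce the measure $m''=\sum_{e\text{ old}}m'(e)W(e,\cdot)$. By \eqref{basic}, each atom of $m''$ and its mass on the union of $R$ with the old edges have mean at most $L^{-c}$. By Hoeffding's inequality, each exceeds its mean by $\ln^{-8}t$ with probability at most $\exp(-2\ln^3t)$. Discard the walks whose extra edge is old or in $R$.

Let $m_i$ be the law of the final edge, restricted to the remaining walks whose final index is $i$. These edges are young and fresh, and the atoms are at most $\ln^{-7}t$. The number of sources involved is at most $(|R|+1)(1+t^{1-\kappa})\le t^{1-\kappa/2}$. So each $m_i$ is admissible. The displayed inequality follows from the Markov property, and a union bound over $u$ completes the proof.
\end{proof}

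\section{Mixing from a given vertex}

Let $r\le2\ell$ and $k=\Theta(\ln t)$ be deterministic. Apply Lemma \ref{grow} to each measure $m_i$, $i\le r+1$, of Lemma \ref{start}, with $k+r+1-i$ in place of $k$. The errors sum to $O(\ell/\ln t)=o(1)$, and the failure probabilities allow a union bound over $u$ and $i$. Therefore \textbf{whp}
\begin{equation}\label{upper}
\|B(u,\cdot)W^{r+k+2h+2}-\rho\|\le\eta(k,1)+o(1)\quad\text{for all $u$ with }r(u)\le r .
\end{equation}
By Lemmas \ref{limit} and \ref{compare}(b), the averaged walk satisfies, uniformly over young starting edges,
\begin{equation}\label{clt}
\sup_y\left|\Pr\Big(\sum_{j=1}^k\ln d(e_j)<y\Big)-\Phi\Big(\frac{y-kH}{\sigma\sqrt k}\Big)\right|\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{worst}]
Fix $\zeta\in(0,1)$. In \eqref{upper} take $r=(1+\zeta)\ell$ and $k=\frac{\ln t}H+(\ln t)^{2/3}$. By Lemma \ref{slow} and \eqref{clt}, \textbf{whp} the left-hand side is $o(1)$ for all $u$. Averaging over $u\sim\pi$ gives
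\begin{equation}\label{proxy}
\|\pi B-\rho\|=o(1).
\end{equation}
Hence $T(\eps)\le\frac{\ln t}H+(1+2\zeta)\ell$ \textbf{whp}.

The last edges of the paths from $u$ of a given length and of weight at least $L^{A+6}/t$ form a small set. By Lemma \ref{smooth} and \eqref{proxy}, \textbf{whp} the walk from every $u$ satisfies, for all $k$,
\begin{equation}\label{lower}
\Delta_u(k)\ge\Pr\big(e_0,\dots,e_k\text{ has weight at least }L^{A+6}/t\ \big|\ G(t)\big)-o(1).
\end{equation}

We now construct a slow starting point. Put $r=\lfloor(1-\zeta)\ell\rfloor$ and split $(t/2,t]$ into $r+1$ equal intervals. Let $V_0,\dots,V_r$ be the sets of vertices of out-degree $1$ in these intervals, listed from the youngest to the oldest. By Lemma \ref{compare}(d), $q(V_j)\ge c/\ell$. Each of these vertices has $q$-mass at most $2\ln^2t/t$. So we can choose $Q_0\subset V_0$ of size $\lceil t^{1-\zeta/2}\rceil$.

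For $j<r$, reveal the edges leaving $Q_j$, and let $Q_{j+1}$ be the set of their targets in $V_{j+1}$. For these edges $q_e\ge q$ on $V_{j+1}$. Thus each revelation adds a new vertex to $Q_{j+1}$ with conditional probability at least
$$c/\ell-2|Q_0|\ln^2t/t\ge2/\ln t .$$
By Chernoff's inequality and induction, \textbf{whp} $|Q_j|\ge|Q_0|(\ln t)^{-j}\ge t^{\zeta/2}$ for all $j\le r$. In particular, there is a path $e_0,\dots,e_r$ of weight $1$ whose last edge is young and fresh. Choose one such path, and let $u$ be its first source.

Take $k=\frac{\ln t}H-(\ln t)^{2/3}$. By \eqref{basic}, the averaged walk from $e_r$ repeats an edge or meets a revealed one within $k$ steps with probability $o(1)$. By \eqref{average} and \eqref{clt}, the probability in \eqref{lower} at time $r+k$ has mean $1-o(1)$. So $\Delta_u(r+k)\to1$ in probability, and $T(\eps)\ge\frac{\ln t}H+(1-2\zeta)\ell$ \textbf{whp}. Since $\zeta$ is arbitrary, the theorem follows.
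\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Let $k$ be the time in the statement. There are $(\alpha+o(1))t$ vertices and $t$ edges, so \textbf{whp} $u\ge t/L$ and $d(u)\le L$. Fix such a $u$. All its outgoing edges are young.

By \eqref{basic}, \eqref{run} and \eqref{average}, the expected number of paths from $u$ with $h+1$ edges and weight at least $\ln^{-40}t$ is at most
$$\ln^{40}t\,\big(h^2t^{-\kappa}\ln^2t+\exp(-h)\big)=o(1).$$
Here the first term accounts for paths that repeat an edge. So $r(u)\le h$ \textbf{whp}. Since $h=o(\sqrt{\ln t})$, \eqref{upper}--\eqref{proxy} give $\Delta_u(k)\le\Phi(-\lambda)+o(1)$ \textbf{whp}.

The averaged walk repeats an edge within $k$ steps with probability $o(1)$, and $\ln L=o(\sqrt{\ln t})$. Taking means in \eqref{lower} and using \eqref{average} and \eqref{clt}, we get $\E\Delta_u(k)\ge\Phi(-\lambda)-o(1)$. Since $0\le\Delta_u\le1$, the two bounds imply convergence in probability.
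\end{proof}

\begin{proof}[Proof of Theorem \ref{hub}]
\textbf{Whp} $u\ge t^z/2$, and $u\chi_u$ is bounded away from $0$ and $\infty$ in probability. By \eqref{as}, the mean of $d(u)$ given $V,\psi,\chi$ has order $u\chi_u(t/u)^b$. Chernoff's inequality gives $d(u)=t^{b(1-z)+o(1)}$ \textbf{whp}. By \eqref{ratio}, \textbf{whp} a fraction $1-o(1)$ of the edges leaving $u$ are young. We add these properties to the conditions on the environment.

The restriction of $B(u,\cdot)$ to young edges is admissible with nothing revealed, and its atoms equal $w=1/d(u)$. We have $\ln(wt)=(1-b(1-z)+o(1))\ln t$. If $\lambda>1-b(1-z)$, then Lemma \ref{grow}, \eqref{clt} and \eqref{proxy} show that the distance tends to $0$. If $\lambda<1-b(1-z)$, then \eqref{basic}, \eqref{average} and \eqref{clt} show that the probability in \eqref{lower} has mean $1-o(1)$, so the distance tends to $1$.
\end{proof}

\end{document}
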